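\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Polarizable Carnot groups and radial limits]{Classification of polarizable Carnot groups\\ and radial limits at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Carnot group is polarizable if and only if it is Euclidean or of Heisenberg type. This solves the classification problem left open by Balogh and Tyson in 2002. More generally, up to a constant factor, the Euclidean norm and Kaplan's norm are the only homogeneous norms on Carnot groups that are smooth and $\infty$-harmonic away from the identity. We also show that a weighted form of horizontal polar coordinates survives in the remaining groups, and that it yields radial limits at infinity for homogeneous Sobolev functions in the optimal range of exponents.
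\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Carnot group with identity $0$, homogeneous dimension $Q$, and a fixed inner product on the first layer $V_1$ of its Lie algebra, where $\dim V_1\ge2$. We write $\nabla$ for the horizontal gradient, $\mathcal L$ for the sub-Laplacian, and
\[
\Delta_\infty f:=\tfrac12\ip{\nabla|\nabla f|^2}{\nabla f}.
\]
A \textit{gauge} is a continuous function $N$ on $G$ that is homogeneous of degree one, and positive and $C^\infty$ on $G\setminus\{0\}$. It is \textit{$\infty$-harmonic} if $\Delta_\infty N=0$ on $G\setminus\{0\}$. When $Q\ge3$, the fundamental solution of $-\mathcal L$ equals $N^{2-Q}$ for a gauge $N$, called \textit{Folland's gauge}. Following Balogh and Tyson \cite{BT02}, we call $G$ \textit{polarizable} if Folland's gauge is $\infty$-harmonic. The remaining terminology is recalled in Section \ref{sec2}.

Polarizability has two main consequences \cite{BT02}. First, the functions
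\[
N_{(p)}:=N^{\frac{p-Q}{p-1}}\ \ (p\ne Q),\qquad N_{(Q)}:=\log N,\qquad N_{(\infty)}:=N
\]
are $p$-harmonic on $G\setminus\{0\}$ for all $1<p\le\infty$ at once. Second, the gradient lines $\gamma_\xi$ of $N$, indexed by $\xi\in S:=\{N=1\}$ and parametrized by the value of $N$, give horizontal polar coordinates:
\begin{equation}\label{polar}
\int_Gf\,dg=\int_S\int_0^\infty f(\gamma_\xi(s))\,s^{Q-1}\,ds\,d\sigma(\xi).
\end{equation}
In the Heisenberg group this goes back to Kor\'anyi and Reimann \cite{KR87}. Koskela and Nguyen \cite[Corollary 1.4]{KN} used \eqref{polar} to show that, on a polarizable group, all functions with a $p$-integrable upper gradient have a unique limit at infinity along almost all $\gamma_\xi$ precisely when $p<Q$.

Our goal is to determine the groups to which this theory applies, and to see what is left of it in the others.

Euclidean spaces and Kaplan's groups of Heisenberg type \cite{K80} are polarizable, while an anisotropic Heisenberg group examined in \cite{BT02} is not. No further examples were found, and it is a long-standing conjecture that there are none. Tyson \cite{Ty1} showed that polarizability is also necessary for polar coordinates with suitable additional properties. In \cite{Ty2} he proposed a stability estimate that would imply the conjecture in step two, and verified it for a sequence of anisotropic Heisenberg groups. To our knowledge the conjecture has remained open, even in step two. We prove it in every step.

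\begin{theorem}\label{thm1}
Let $G$ be a Carnot group with $Q\ge3$. The following conditions are equivalent.
\begin{enumerate}
\item[I.] $G$ is polarizable.
\item[II.] There are a gauge $N$ and exponents $1<p<q\le\infty$ such that $N_{(p)}$ is $p$-harmonic and $N_{(q)}$ is $q$-harmonic on $G\setminus\{0\}$.
\item[III.] $G$ has step one or is of Heisenberg type.
\end{enumerate}
\end{theorem}

One might hope to enlarge the class by replacing Folland's gauge with another one. Our main result rules this out. It makes no use of the sub-Laplacian.

\begin{theorem}\label{thm2}
A Carnot group $G$ carries an $\infty$-harmonic gauge if and only if it has step one or is of Heisenberg type. Every such gauge is a constant multiple of $|x|$ in the first case, and of Kaplan's gauge $(|x|^4+16|t|^2)^{1/4}$ in the second.
\end{theorem}

The proof has two parts. Touching $N$ from below by linear functions shows that every horizontal ray from $0$ is a gradient line. None of these rays can be abnormal, and this forces the step to be at most two. In step two we restrict the differentiated equation to certain Heisenberg subgroups, where it becomes a parabolic system. Uniqueness for this system identifies $N$ on each subgroup, and the values obtained on the center are compatible only in groups of Heisenberg type.

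The constancy of $|\nabla N|$ along gradient lines is Aronsson's observation \cite{A68}. In Euclidean spaces, the linearized $\infty$-Laplacian is a central tool of Evans and Smart \cite{ES11}. The existence of abnormal geodesics in higher step is known, see \cite{R16}; we include a short proof of the version we need.

By Theorem \ref{thm1}, the result of Koskela and Nguyen quoted above concerns only Euclidean spaces and groups of Heisenberg type. The next theorem provides coordinates in the other groups. It is much easier than Theorem \ref{thm2}, and adapts the Green lines of Brelot and Choquet \cite{BC51}. Here $\sigma$ is the measure on $S$ for which \eqref{polar} holds with the dilation orbits in place of the curves $\gamma_\xi$.

\begin{theorem}\label{thm3}
Let $Q\ge3$, let $N$ be Folland's gauge, and put $\psi:=|\nabla N|^2$. For $\sigma$-a.e.\ $\xi\in S$ there is a locally rectifiable horizontal curve $\gamma_\xi:[0,\infty)\to G$ with $\gamma_\xi(1)=\xi$, $N(\gamma_\xi(s))=s$, and $\gamma_\xi'=\nabla N/\psi$ on $(0,\infty)$. For every Borel function $f\ge0$,
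\begin{equation}\label{wpolar}
\int_Gf\,dg=\int_S\int_0^\infty f(\gamma_\xi(s))\,\frac{\psi(\xi)}{\psi(\gamma_\xi(s))}\,s^{Q-1}\,ds\,d\sigma(\xi).
\end{equation}
The quotient in \eqref{wpolar} is identically one for $\sigma$-a.e.\ $\xi$ if and only if $G$ has step one or is of Heisenberg type.
\end{theorem}

Let $\dot N^{1,p}(G)$ consist of the locally integrable functions that have a $p$-integrable upper gradient with respect to the Carnot--Carath\'eodory metric. The radial limit theorem now holds without polarizability.

\begin{corollary}\label{cor}
Let $G$ be any Carnot group with $Q\ge3$, and let $1\le p<\infty$.
\begin{enumerate}
\item[I.] If $p<Q$ and $u\in\dot N^{1,p}(G)$, then there is $c\in\R$ such that $\lim_{s\to\infty}u(\gamma_\xi(s))=c$ for $\sigma$-a.e.\ $\xi\in S$.
\item[II.] If $p\ge Q$, then some $u\in\dot N^{1,p}(G)$ tends to $\infty$ along every $\gamma_\xi$.
\end{enumerate}
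\end{corollary}

Section \ref{sec2} collects the basic formulas. Section \ref{sec3} reduces Theorem \ref{thm2} to step two, and Section \ref{sec4} completes the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} and Corollary \ref{cor} are proved in Section \ref{sec5}.

In what follows, smooth means $C^\infty$, and $C$ denotes a constant that may change from line to line. We write $\psi_f:=|\nabla f|^2$ and $\psi:=\psi_N$.

\section{Carnot groups and preliminaries}\label{sec2}

\subsection{Carnot groups}
A \textit{Carnot group} is a simply connected nilpotent Lie group whose Lie algebra is split as $\mathfrak g=V_1\oplus V_2\oplus\cdots$, with $[V_1,V_j]=V_{j+1}$. The \textit{step} is the number of nonzero layers, and $Q=\sum_jj\dim V_j$. The dilation $\delta_s$ acts on $V_j$ as multiplication by $s^j$. A function $f$ is \textit{homogeneous of degree $d$} if $f\circ\delta_s=s^df$ for all $s>0$. If $d\neq0$, such a function vanishes wherever its differential does.

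Let $X_z$ be the left-invariant vector field of $z\in\mathfrak g$, and let $X_1,\dots,X_m$ correspond to an orthonormal basis of $V_1$. Then $\mathcal L=\sum_iX_i^2$. We view $\nabla f=(X_1f,\dots,X_mf)$ both as a $V_1$-valued function and as a horizontal vector field. The left- and right-invariant fields of $z\in V_j$ lower the degree of homogeneity by $j$.

An absolutely continuous curve $\gamma$ is \textit{horizontal} with \textit{control} $v$ if $\gamma'=X_v(\gamma)$ a.e., where $v$ takes values in $V_1$. Its speed is $|v|$. If $\pi(g)$ denotes the $V_1$-component of $\log g$, then $(\pi\circ\gamma)'=v$.

For $Q\ge3$, the operator $-\mathcal L$ has a fundamental solution that is homogeneous of degree $2-Q$, and smooth and positive away from $0$; see \cite{F75} and \cite[Chapter 5]{BLU}. This gives Folland's gauge.

\subsection{Groups of step two}
In step two we use coordinates $(x,t)\in V_1\times V_2$, with product $(x,t)(\tilde x,\tilde t)=(x+\tilde x,\,t+\tilde t+\frac12[x,\tilde x])$. We identify $V_2$ and its dual with $\R^k$ by choosing a basis. For $\lambda\in V_2^*$, define the skew-symmetric map $J_\lambda$ of $V_1$ by $\ip{J_\lambda x}{y}=\ip{\lambda}{[x,y]}$. Then
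\begin{equation}\label{grad}
\nabla f=\nabla_xf+\tfrac12J_{\nabla_tf}\,x,
\end{equation}
and $t'=\frac12[x,x']$ along horizontal curves. Define the symmetric $k\times k$ matrix $M(x)$ by
\begin{equation}\label{M}
M(x)\lambda=[x,J_\lambda x],\qquad\text{so that}\qquad\ip{M(x)\lambda}{\mu}=\ip{J_\lambda x}{J_\mu x}.
\end{equation}
It is positive definite exactly when $[x,V_1]=V_2$.

The group is of \textit{Heisenberg type} if $V_2$ has an inner product for which $|J_\lambda x|=|\lambda||x|$ for all $\lambda$ and $x$. Equivalently, $M$ is constant on the unit sphere of $V_1$. The norm $|t|$ in Theorem \ref{thm2} refers to this inner product.

\subsection{The linearized equation}
For a smooth function $f$, consider the first order operators
\[
D_f:=\ip{\nabla f}{\nabla\,\cdot\,},\qquad Y_f:=\tfrac12\ip{\nabla\psi_f}{\nabla\,\cdot\,}.
\]
Thus $\Delta_\infty f=\frac12D_f\psi_f$. A right-invariant vector field $R$ commutes with every $X_i$. Applying it to $\psi_f$ and to $\Delta_\infty f$ gives
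\begin{equation}\label{lin}
R\psi_f=2D_f(Rf),\qquad R\Delta_\infty f=(D_f^2+Y_f)(Rf).
\end{equation}

\section{Reduction to step two}\label{sec3}

In this section $G$ is an arbitrary Carnot group and $N$ is an $\infty$-harmonic gauge on $G$.

\begin{lemma}\label{lines}
Let $g\ne0$ and $|\nabla N(g)|=c>0$. There is a horizontal curve $\gamma:[0,\infty)\to G$ of unit speed such that $\gamma(0)=0$, $\gamma(N(g)/c)=g$, and
\[
\gamma'=\nabla N/c,\qquad N(\gamma(s))=cs,\qquad\psi(\gamma(s))=c^2\qquad\text{for } s>0.
\]
\end{lemma}

\begin{proof}
Follow the field $\nabla N/c$ from $g$ in both directions. Since $D_N\psi=0$, we have $\psi=c^2$ along this curve. Hence the speed is one and $N$ grows at rate $c$. The sets $\{a\le N\le b\}$ are compact, so the curve exists as long as $N$ stays positive. It tends to $0$ as $N\to0$.
\end{proof}

\begin{lemma}\label{touch}
After multiplying $N$ by a constant, we have $N\ge|\pi|$ on $G$, with equality on $\exp V_1$.
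\end{lemma}

\begin{proof}
Let $e\in V_1$ be a unit vector and put $\ell:=\ip{\pi}{e}$. Let $1/c(e)>0$ be the maximum of $\ell$ on $\{N=1\}$, attained at $g$. By homogeneity, $N-c(e)\ell\ge0$ on $G$, with equality at $g$. Hence $\nabla N(g)=c(e)e$.

Lemma \ref{lines} joins $0$ to $g$ by a unit speed curve of length $T=N(g)/c(e)=\ell(g)$. Its control $v$ satisfies $\int_0^T\ip{v}{e}\,ds=\ell(g)=T$. Thus $v=e$ and $g=\exp(Te)$, and so $c(e)=N(\exp e)$.

In particular, $c$ is smooth on the unit sphere. It satisfies $c(\tilde e)\ge c(e)\ip{\tilde e}{e}$ for all unit vectors $\tilde e$, with equality at $\tilde e=e$. Therefore its differential vanishes at every $e$, and $c$ is constant. The claim follows once $c$ is normalized to be $1$.
\end{proof}

We keep this normalization until the end of the proof of Theorem \ref{thm2}. Since $N-|\pi|$ is minimal on $\exp V_1$, we have $\psi=1$ on $\exp V_1\setminus\{0\}$.

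\begin{lemma}\label{max}
We have $\psi<1$ outside $\exp V_1$.
\end{lemma}

\begin{proof}
The function $\psi$ is homogeneous of degree zero, so it attains its maximum, which is at least $1$. It suffices to show that every maximum point $g$ lies in $\exp V_1$.

Let $\gamma$ be the curve through $g$ given by Lemma \ref{lines}. Then $\psi$ is maximal along $\gamma$, and hence $d\psi=0$ there. For $z\in\mathfrak g$, commuting $X_i$ with $X_z$ gives
\[
D_N(X_zN)=\tfrac12X_z\psi+X_{[\nabla N,z]}N=X_{[\nabla N,z]}N\qquad\text{along }\gamma.
\]
Suppose that $X_wN=0$ along $\gamma$ for all $w\in V_{j+1}$, as is trivially the case when $j$ is the step. Then $X_zN$ is constant along $\gamma$ for $z\in V_j$. If $j\ge2$, this constant is zero, because $|X_zN|\le CN^{1-j}$ and $N(\gamma(s))\to\infty$. Descending to $j=1$, we find that $\nabla N$ is constant along $\gamma$. Thus $\gamma$ has constant control, and $g\in\exp V_1$.
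\end{proof}

\begin{lemma}\label{step}
The step of $G$ is at most two, and $[e,V_1]=V_2$ for every nonzero $e\in V_1$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in V_1$, and let $g$ be close to $\exp e$. Reparametrize the curve from $0$ to $g$ given by Lemma \ref{lines} on $[0,1]$, and call it $\gamma$. Its control $v=e+w$ has constant norm $N(g)/\sqrt{\psi(g)}$ and integral $\pi(g)$. Hence
\[
\int_0^1|w|^2\,ds=F(g):=\frac{N(g)^2}{\psi(g)}-2\ip{\pi(g)}{e}+1.
\]
The function $F$ is smooth and nonnegative near $\exp e$, and it vanishes at $\exp e$. Given $z\in\mathfrak g$, take $g=\exp(\varepsilon z)\exp e$. Then $F(g)=O(\varepsilon^2)$, and so $\|w\|_{L^1}=O(\varepsilon)$.

The curve $\gamma(s)\exp(-se)$ joins $0$ to $\exp(\varepsilon z)$. Its left logarithmic derivative is $b(s):=\operatorname{Ad}(\exp se)\,w(s)$. Its logarithm $y(s)$ therefore satisfies $y'=b+O(|y||b|)$ while $|y|\le1$. It follows that $\sup|y|=O(\varepsilon)$ and
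\[
\varepsilon z=\int_0^1b(s)\,ds+O(\varepsilon^2).
\]
The integral belongs to the subspace $\sum_{j\ge0}(\ad e)^jV_1$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ shows that $z$ belongs to this subspace as well. Since $z$ was arbitrary,
\begin{equation}\label{regular}
V_{j+1}=(\ad e)^jV_1\qquad\text{for all } j\ge1 \text{ and all unit vectors } e.
\end{equation}

Suppose that $V_3\ne0$, and pick a nonzero $\lambda\in V_3^*$. Define $T(e)\in V_1$ by
\[
\ip{T(e)}{x}=\lambda([e,[e,x]]).
\]
Then $T(e)\perp e$, and $T(e)\ne0$ by \eqref{regular}. So $T/|T|$ is a self-map of the unit sphere that is homotopic to the identity. But $T(-e)=T(e)$, so this map factors through the projective space and has even degree. This contradiction shows that $V_3=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

Let $G$ have step two, and let $N$ be an $\infty$-harmonic gauge normalized as in Lemma \ref{touch}. By Lemma \ref{step}, $M(x)$ is positive definite for $x\ne0$. Put
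\[
r:=|x|,\qquad a=a(x,t):=\ip{M(x)^{-1}t}{t}.
\]
For a smooth function $f$ on $\{x\ne0\}$, let $f_j$ be the term of degree $j$ in its Taylor expansion in $t$ at $t=0$. We write $f=O(t^j)$ if all terms of lower degree vanish. If $f$ is homogeneous of degree $d$, then $f_j$ is homogeneous of degree $d-2j$ in $x$ alone.

\begin{lemma}\label{jet}
We have $N=r+4a/r+O(t^3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{touch}, $N=r+\ip{B(x)t}{t}+O(t^3)$, where $B(x)$ is symmetric and homogeneous of degree $-3$. By \eqref{grad} and \eqref{M}, the flow of $r\nabla N$ satisfies
\[
x'=x+rJ_{Bt}x+O(t^2),\qquad r'=r+O(t^2),\qquad t'=\tfrac r2MBt+O(t^2).
\]
This field is invariant under dilations. It therefore induces a flow in the variables $e=x/r$ and $z=t/r^2$, and
\[
e'=O(|z|),\qquad z'=\bigl(\tfrac12M(e)B(e)-2I\bigr)z+O(|z|^2).
\]
Every point $(e,0)$ is an equilibrium, and the linearization there is block triangular. The matrix $M(e)B(e)$ is diagonalizable with real eigenvalues, since it is similar to $M^{1/2}BM^{1/2}$.

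Suppose that one of these eigenvalues differs from $4$. Then the linearization has a nonzero real eigenvalue. An equilibrium with such an eigenvalue has a stable or an unstable manifold of positive dimension \cite{Ke67}. So some nonconstant orbit converges to $(e,0)$ in forward or backward time. The function $\psi$ is constant on this orbit, and by continuity the constant is $1$. By Lemma \ref{max}, the orbit lies in $\{z=0\}$. This is impossible, because that set consists of equilibria.

Hence $M(e)B(e)=4I$, and homogeneity gives $B=4M^{-1}/r$.
\end{proof}

For the next three lemmas, fix $\lambda\in V_2^*$ and a unit vector $e\in V_1$ such that $K:=J_\lambda$ satisfies $K^2e=-e$. Define
\[
P:=\operatorname{span}\{e,Ke\},\qquad H:=P\times\R[e,Ke],\qquad\tau:=\ip\lambda t,\qquad\Phi:=(r^4+16\tau^2)^{1/4}.
\]
Both $P$ and $P^\perp$ are invariant under $K$, and $K$ is an isometry on $P$. The set $H$ is a subgroup isomorphic to the Heisenberg group. Since $\ip{\lambda}{[e,Ke]}=1$, the function $\Phi$ is smooth near $H\setminus\{0\}$. We shall prove that $N=\Phi$ on $H$.

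Let $y$ be the component of $x$ in $P^\perp$. By \eqref{grad},
\begin{equation}\label{Phi}
\nabla\Phi=\frac{r^2x+4\tau Kx}{\Phi^3},\qquad\psi_\Phi=\frac{r^2}{\Phi^2}+\frac{16\tau^2}{\Phi^6}\bigl(|Ky|^2-|y|^2\bigr).
\end{equation}
It follows that
\[
D_\Phi\Bigl(\frac{r^2}{\Phi^2}\Bigr)=\frac{2r^2}{\Phi^3}\Bigl(\frac{r^2}{\Phi^2}-\psi_\Phi\Bigr)=O(|y|^2).
\]
The component of $\nabla\Phi$ in $P^\perp$ is $O(|y|)$. Thus $D_\Phi$ maps the last term of \eqref{Phi} to $O(|y|^2)$ too, and we obtain
\begin{equation}\label{almost}
\Delta_\infty\Phi=O(|y|^2).
\end{equation}
Formula \eqref{Phi} also shows that $\nabla\Phi$ and $\nabla\psi_\Phi$ belong to $P$ at points of $H$. Hence $D_\Phi$ and $Y_\Phi$ are tangent to $H$.

Choose a basis $R_1,\dots,R_n$ of right-invariant fields, where $R_i$ comes from the layer $V_{d_i}$.

\begin{lemma}\label{difference}
Let $f$ be smooth near a compact set $A\subset H\setminus\{0\}$, and put $\zeta=(\zeta_i)$ with $\zeta_i:=R_i(f-\Phi)$. Then, for every $i$,
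\[
\bigl|(D_\Phi^2+Y_\Phi)\zeta_i-R_i\Delta_\infty f\bigr|\le C\bigl(|\zeta|+|D_\Phi\zeta|\bigr)\qquad\text{on }A.
\]
\end{lemma}

\begin{proof}
By \eqref{almost}, $R_i\Delta_\infty\Phi=0$ on $A$. Put $W:=D_f-D_\Phi$, so that $D_f^2-D_\Phi^2=WD_f+D_\Phi W$. Subtracting the second identities in \eqref{lin} for $f$ and $\Phi$, we get
\[
R_i\Delta_\infty f-(D_\Phi^2+Y_\Phi)\zeta_i=\bigl(WD_f+D_\Phi W+Y_f-Y_\Phi\bigr)(R_if)\qquad\text{on }A.
\]
Write $X_l=\sum_jc_{lj}R_j$ with smooth functions $c_{lj}$. The coefficients of $W$ in the frame $X_l$ are $\sum_jc_{lj}\zeta_j$. Hence the terms with $WD_f$ and $D_\Phi W$ are bounded by $C(|\zeta|+|D_\Phi\zeta|)$. By the first identity in \eqref{lin}, the coefficients of $Y_f-Y_\Phi$ are
\[
\tfrac12X_l(\psi_f-\psi_\Phi)=\sum_jc_{lj}\bigl(D_\Phi\zeta_j+W(R_jf)\bigr).
\]
They obey the same bound.
\end{proof}

Let $\mathcal I$ be the space of smooth functions on $\{x\ne0\}$ that vanish on $H\cap\{x\neq0\}$ together with their full differentials. If $f\in\mathcal I$, then $f(x,st)$ belongs to $\mathcal I$ for every $s\in\R$. Differentiating in $s$ at $s=0$ shows that $f_j\in\mathcal I$ for all $j$.

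\begin{lemma}\label{flat}
Let $h:=N-\Phi$. Then $h_j\in\mathcal I$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{jet}, $h_0=h_1=0$ and $h_2=\frac4r(a-\tau^2/r^2)$. The Cauchy--Schwarz inequality and \eqref{M} give $a-\tau^2/|Kx|^2\ge0$. Equality holds on $H$, where $t$ is a multiple of $[x,Kx]=M(x)\lambda$. So this function belongs to $\mathcal I$. Since $|Kx|^2=r^2+O(|y|^2)$, we conclude that $h_2\in\mathcal I$.

Let $j\ge3$, and assume that $h_i\in\mathcal I$ for $i<j$. Put
\[
f:=\Phi+\sum_{i<j}h_i,\qquad w:=N-f=h_j+O(t^{j+1}).
\]
Both functions are homogeneous of degree one. The function $\zeta$ associated with $f$ in Lemma \ref{difference} vanishes on $H\cap\{x\ne0\}$. Because $D_\Phi$ and $Y_\Phi$ are tangent to $H$, that lemma shows that the differential of $\Delta_\infty f$ vanishes there. As $\Delta_\infty f$ is homogeneous of degree $-1$, it belongs to $\mathcal I$.

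We next compute the leading term of $\Delta_\infty f$. Put $\Lambda:=J_{M^{-1}t}\,x$, so that
\[
\ip\Lambda x=0,\qquad\ip{\Lambda}{J_\mu x}=\ip\mu t,\qquad|\Lambda|^2=a.
\]
Both $f$ and $N$ have the form $r+4a/r+O(t^3)$. Hence \eqref{grad} shows that both $\nabla f$ and $\nabla N$ equal $(x+4\Lambda)/r+O(t^2)$, and that
\[
\psi_f=1-8a/r^2+O(t^3),\qquad\nabla\psi_f=-8\Lambda/r^2+O(t^2).
\]
If $q=O(t^j)$ is homogeneous of degree $d$, then \eqref{grad} also gives
\[
\ip{x}{\nabla q}=(d-2j)q_j+O(t^{j+1}),\qquad\ip{\Lambda}{\nabla q}=\tfrac j2\,q_j+O(t^{j+1}).
\]
Since $\nabla q=O(t^{j-1})$, both $D_fq$ and $D_Nq$ equal $d\,q_j/r+O(t^{j+1})$.

Taking $q=w$, and using $2j-2\ge j+1$, we find
\[
\psi_N-\psi_f=2D_fw+|\nabla w|^2=2h_j/r+O(t^{j+1}).
\]
This function is homogeneous of degree zero, so $D_N(\psi_N-\psi_f)=O(t^{j+1})$. Consequently,
\[
0=2\Delta_\infty N=2\Delta_\infty f+D_N(\psi_N-\psi_f)+\ip{\nabla w}{\nabla\psi_f}
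=2\Delta_\infty f-\frac{4j}{r^2}\,h_j+O(t^{j+1}).
\]
Thus $h_j=\frac{r^2}{2j}(\Delta_\infty f)_j\in\mathcal I$, which completes the induction.
\end{proof}

\begin{lemma}\label{unique}
We have $N=\Phi$ on $H$.
\end{lemma}

\begin{proof}
Introduce coordinates $(\Phi,\theta,\alpha)$ on $H\cap\{x\ne0\}$ by
\[
r^2=\Phi^2\cos\theta,\qquad4\tau=\Phi^2\sin\theta,\qquad x=r(\cos\alpha\;e+\sin\alpha\;Ke),
\]
where $|\theta|<\pi/2$. The horizontal gradients within $H$ are
\[
\nabla\theta=2\Phi^{-2}(\cos\theta\;Kx-\sin\theta\;x),\qquad\nabla\alpha=Kx/r^2.
\]
By \eqref{Phi}, $\nabla\psi_\Phi=-\sin\theta\,\nabla\theta$ on $H$, and so
\begin{equation}\label{fields}
D_\Phi=\cos\theta\,\partial_\Phi+\frac{\sin\theta}{\Phi}\,\partial_\alpha,\qquad
Y_\Phi=-\frac{\sin\theta\cos\theta}{\Phi^2}\,(2\partial_\theta+\partial_\alpha).
\end{equation}

Let $\zeta_i:=R_i(N-\Phi)$. By homogeneity, $\zeta_i=\Phi^{1-d_i}\eta_i(\theta,\alpha)$ on $H$, where $\eta=(\eta_i)$ is smooth and $2\pi$-periodic in $\alpha$. Apply Lemma \ref{difference} with $f=N$ and $A=H\cap\{\Phi=1\}$. Since $\Delta_\infty N=0$, inserting \eqref{fields} gives
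\[
\bigl|2\sin\theta\cos\theta\,\partial_\theta\eta-\sin^2\theta\,\partial_\alpha^2\eta\bigr|\le C\bigl(|\eta|+\sin\theta\,|\partial_\alpha\eta|\bigr)
\qquad\text{for }0<\theta<\pi/2.
\]
Set $E(\theta):=\int_0^{2\pi}|\eta|^2\,d\alpha$. We take the inner product with $\eta$ and integrate by parts in $\alpha$. Young's inequality then yields a constant $C_0$ such that
\[
\sin\theta\cos\theta\,E'\le\int_0^{2\pi}\Bigl(-\sin^2\theta\,|\partial_\alpha\eta|^2+C|\eta|^2+C\sin\theta\,|\eta||\partial_\alpha\eta|\Bigr)d\alpha\le C_0E.
\]
Hence $E(\theta)(\tan\theta)^{-C_0}$ is nonincreasing on $(0,\pi/2)$. By Lemma \ref{flat}, $E(\theta)=O(\theta^j)$ as $\theta\to0$, for every $j$. Therefore $E=0$ on $(0,\pi/2)$.

Thus $d(N-\Phi)=0$ at the points of $H$ with $x\ne0$ and $\tau>0$. By homogeneity and continuity, $N=\Phi$ on $H\cap\{\tau\ge0\}$. Replacing $\lambda$ by $-\lambda$ changes neither $H$ nor $\Phi$, and gives the other half of $H$.
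\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N$ be an $\infty$-harmonic gauge, normalized as in Lemma \ref{touch}. By Lemma \ref{step}, the step is at most two. In step one, Lemma \ref{touch} says that $N=|x|$. Assume that the step is two.

Fix $t\ne0$, and let $e$ be a critical point of $a(\cdot,t)$ on the unit sphere of $V_1$. Put $\mu:=M(e)^{-1}t$. For $v\in V_1$, formula \eqref{M} gives
\[
\partial_va(e,t)=-\ip{\partial_vM(e)\,\mu}{\mu}=-2\ip{J_\mu v}{J_\mu e}=2\ip{v}{J_\mu^2e}.
\]
Hence $J_\mu^2e=-b^2e$, where $b>0$ and $b^2=|J_\mu e|^2=a(e,t)$. The preceding lemmas therefore apply to $\lambda:=\mu/b$ and $e$. We have $t=M(e)\mu=b[e,Ke]$. So $(\rho e,t)\in H$ for every $\rho\ge0$, and $\tau=b$ at these points. Lemma \ref{unique} gives
\begin{equation}\label{value}
N(\rho e,t)^4=\rho^4+16\,a(e,t)\qquad\text{for all }\rho\ge0.
\end{equation}

Taking $\rho=0$, we see that every critical value of $a(\cdot,t)$ on the unit sphere equals $N(0,t)^4/16$. In particular, the maximum and the minimum agree. As $t$ was arbitrary, $M$ is constant on the unit sphere, and $G$ is of Heisenberg type. Now every unit vector $e$ is critical and $a(e,t)=|t|^2$. Thus \eqref{value} says that $N$ is Kaplan's gauge.

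Conversely, the Euclidean norm is $\infty$-harmonic. For Kaplan's gauge on a group of Heisenberg type, \eqref{grad} gives $\nabla N=(r^2x+4J_tx)/N^3$ and $\psi=r^2/N^2$. Hence $D_N\psi=2r^4/N^5-2r^2\psi/N^3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
${\rm III.}\Rightarrow{\rm I.}$ Folland's gauge is a multiple of the Euclidean norm in step one, and of Kaplan's gauge on groups of Heisenberg type \cite{K80}. Both are $\infty$-harmonic by Theorem \ref{thm2}.

${\rm I.}\Rightarrow{\rm II.}$ Take Folland's gauge, $p=2$ and $q=\infty$.

${\rm II.}\Rightarrow{\rm III.}$ By Theorem \ref{thm2}, it is enough to show that $\Delta_\infty N=0$. This is assumed if $q=\infty$, and it is trivial where $\psi=0$. For finite $p$, the field $|\nabla N_{(p)}|^{p-2}\nabla N_{(p)}$ is a nonzero constant multiple of $N^{1-Q}\psi^{(p-2)/2}\nabla N$. Its divergence vanishes on $\{\psi>0\}$ exactly when
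\[
\mathcal LN-(Q-1)\frac\psi N+(p-2)\frac{\Delta_\infty N}{\psi}=0
\]
there. Subtracting this equation from the one for $q$ gives $\Delta_\infty N=0$.
\end{proof}

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}\label{sec5}

Here $G$ is any Carnot group with $Q\ge3$, and $N$ is Folland's gauge.

\begin{proof}[Proof of Theorem \ref{thm3}]
We first note that $\{\psi=0\}$ is a null set. The differential of a smooth function vanishes almost everywhere on its zero set. By induction, all iterated horizontal derivatives of $N$ vanish almost everywhere on $\{\psi=0\}$, and hence so does $dN$. But $dN\neq0$ on $G\setminus\{0\}$ by homogeneity. Since $\psi$ is invariant under dilations, it follows that $\psi>0$ at $\sigma$-a.e.\ point of $S$.

Identify $G\setminus\{0\}$ with $S\times\R$ by $(\xi,\varrho)\mapsto\delta_{e^\varrho}\xi$. Then the measure $N^{-Q}dg$ becomes $d\sigma\,d\varrho$. The smooth field $Z:=N\nabla N$ is invariant under dilations, and $Z\log N=\psi$. Its flow therefore has the form
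\[
\mathcal F_t(\xi,\varrho)=\Bigl(\varphi_t\xi,\ \varrho+\int_0^t\psi(\varphi_{t'}\xi)\,dt'\Bigr),\qquad t\in\R,
\]
where $\varphi_t$ is a smooth flow on the compact manifold $S$. The field $N^{-Q}Z$ is a multiple of $\nabla N^{2-Q}$, so it is divergence free. Thus $\mathcal F_t$ preserves $d\sigma\,d\varrho$, and $\varphi_t$ preserves $\sigma$.

Let $S_0$ be the set of $\xi\in S$ for which $\psi(\varphi_t\xi)$ has infinite integral over both $t>0$ and $t<0$. This set is invariant under $\varphi_t$. It has full measure by the Poincar\'e recurrence theorem, since each return to a small neighborhood of a point with $\psi>0$ contributes a fixed amount to the integral.

For $\xi\in S_0$, the orbit $\mathcal F_t(\xi,0)$ is nonconstant and hence avoids the zero set $\{\psi=0\}$ of $Z$. Along it, $N$ increases strictly from $0$ to $\infty$. We parametrize the orbit by $s=N$, call it $\gamma_\xi$, and set $\gamma_\xi(0)=0$. Then $\gamma_\xi'=\nabla N/\psi$.

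The map $(\xi,t)\mapsto\mathcal F_t(\xi,0)$ is an injective local diffeomorphism on $(S\cap\{\psi>0\})\times\R$, and it takes $S_0\times\R$ onto $S_0\times\R$. Its Jacobian is $\psi(\xi)$ at $t=0$, and hence at all times because the flow preserves the measure. Therefore
\[
\int_GfN^{-Q}\,dg=\int_{S_0}\int_\R f(\mathcal F_t(\xi,0))\,dt\;\psi(\xi)\,d\sigma(\xi).
\]
Replacing $f$ by $fN^Q$ and substituting $ds=s\,\psi(\gamma_\xi(s))\,dt$ gives \eqref{wpolar}.

The speed of $\gamma_\xi$ is $\psi^{-1/2}$. Write $dl$ for arc length. For Borel functions $\rho\ge0$, formula \eqref{wpolar} gives
\begin{equation}\label{length}
\int_S\Bigl(\int_{\gamma_\xi}\rho\,dl\Bigr)\psi(\xi)\,d\sigma(\xi)=\int_G\rho\,|\nabla N|\,N^{1-Q}\,dg\le C\int_G\rho\,N^{1-Q}\,dg.
\end{equation}
Taking $\rho=\chi_{\{N\le1\}}$ shows that almost every $\gamma_\xi$ is rectifiable near $s=0$.

Finally, the quotient in \eqref{wpolar} is identically one exactly when $\Delta_\infty N=0$ along $\gamma_\xi$. By \eqref{wpolar}, the curves indexed by a set of full $\sigma$-measure cover almost all of $G$. So the quotient is identically one for $\sigma$-a.e.\ $\xi$ if and only if $G$ is polarizable, and Theorem \ref{thm1} applies.
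\end{proof}

Inequality \eqref{length} shows that the curves $\gamma_\xi$ form a weak polar coordinate system in the sense of \cite{KN}, with coordinate weight $N^{Q-1}$. Corollary \ref{cor} could thus be deduced from \cite[Theorem 1.3]{KN}. We give a direct argument.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p<Q$, and let $\rho\in L^p(G)$ be an upper gradient of $u$. On $\{N\ge1\}$, the function $N^{1-Q}$ belongs to $L^{p/(p-1)}$, read as $L^\infty$ when $p=1$. By \eqref{length} and H\"older's inequality, $\rho$ has a finite integral over $\gamma_\xi|_{[1,\infty)}$ for $\sigma$-a.e.\ $\xi$. Hence $u$ has a finite limit along these curves.

Put $p^*:=Qp/(Q-p)$, and let $u_B$ be the mean of $u$ over a ball $B$. The Sobolev--Poincar\'e inequality on Carnot groups \cite[Sections 5 and 11]{HK00} gives
\[
\|u-u_B\|_{L^{p^*}(B)}\le C\|\rho\|_{L^p(G)},
\]
with $C$ independent of $B$. Let the balls exhaust $G$. Their means stay bounded, so Fatou's lemma provides $c\in\R$ with $u-c\in L^{p^*}(G)$. H\"older's inequality then gives
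\[
\int_{\{N\ge1\}}|u-c|\,N^{-Q}\,dg<\infty.
\]
Apply \eqref{length} to a Borel majorant of $\chi_{\{N\ge1\}}|u-c|/N$ that agrees with it almost everywhere. We find that $|u-c|/N$ has a finite integral over $\gamma_\xi|_{[1,\infty)}$ for $\sigma$-a.e.\ $\xi$. On the other hand, $1/N$ has an infinite integral over this curve, because its speed is bounded below. So the limit equals $c$.

If $p\ge Q$, take $u:=\log\log(3+N)$. It has the $p$-integrable upper gradient $C/\bigl((3+N)\log(3+N)\bigr)$, and $u(\gamma_\xi(s))=\log\log(3+s)\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A68} G. Aronsson, \emph{On the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$}, Ark. Mat. 7 (1968), 395--425.

\bibitem{BT02} Z. M. Balogh and J. T. Tyson, \emph{Polar coordinates in Carnot groups}, Math. Z. 241 (2002), 697--730.

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, Berlin, 2007.

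\bibitem{BC51} M. Brelot and G. Choquet, \emph{Espaces et lignes de Green}, Ann. Inst. Fourier 3 (1951), 199--263.

\bibitem{ES11} L. C. Evans and C. K. Smart, \emph{Adjoint methods for the infinity Laplacian partial differential equation}, Arch. Ration. Mech. Anal. 201 (2011), 87--113.

\bibitem{F75} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{HK00} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{K80} A. Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. 258 (1980), 147--153.

\bibitem{Ke67} A. Kelley, \emph{The stable, center-stable, center, center-unstable, unstable manifolds}, J. Differential Equations 3 (1967), 546--570.

\bibitem{KR87} A. Kor\'anyi and H. M. Reimann, \emph{Horizontal normal vectors and conformal capacity of spherical rings in the Heisenberg group}, Bull. Sci. Math. (2) 111 (1987), 3--21.

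\bibitem{KN} P. Koskela and K. Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, arXiv preprint, 2022.

\bibitem{R16} L. Rizzi, \emph{Measure contraction properties of Carnot groups}, Calc. Var. Partial Differential Equations 55 (2016), Art. 60.

\bibitem{Ty1} J. T. Tyson, \emph{Polar coordinates in Carnot groups II}, arXiv preprint, 2022.

\bibitem{Ty2} J. T. Tyson, \emph{Stability theorems for H-type Carnot groups}, J. Geom. Anal. 33 (2023).

\end{thebibliography}

\end{document}
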